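# Metrical Service Systems with Multiple Servers in Fixed-Parameter Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In a metrical service system with multiple servers, $(k,l)$-MSSMS, each request is a set of $l$ points of a metric space, and one of $k$ servers must visit one of them. Unless P = NP, no polynomial time algorithm gives a useful approximation without extra servers. We show that the superpolynomial work can be confined to a function of the parameters.

In the offline setting, we give a $(1+\varepsilon)$-approximation that uses exactly $k$ servers and takes time $f(k,l,\varepsilon)$ times a fixed polynomial. Exact optimization is W[1]-hard already for $l=3$. In the online setting, we give a deterministic algorithm whose competitive ratio depends only on $k$ and $l$, and whose time per request is $g(k,l)$ times a fixed polynomial. Both algorithms work on all metric spaces, and also for the weighted and generalized $k$-server problems.

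They rest on a splicing theorem. Given enough schedules with a common start, such that each request is missed by a bounded number of them, one can build a schedule that misses nothing and costs at most $1+\varepsilon$ times their average cost.

## 1 Introduction

MSSMS contains the $k$-server problem ($l=1$) and metrical service systems ($k=1$). Both special cases are solvable offline in polynomial time, but their combination is not, unless P = NP. The natural dynamic program examines every placement of the servers, so the degree of its running time grows with $k$. This paper asks whether that is necessary. We say that an algorithm runs in *fixed-parameter time* if its running time is a computable function of the parameters, multiplied by a polynomial in the input length whose degree is an absolute constant.

**Metrical Service System with Multiple Servers:** Feuerstein [7] introduced the problem on uniform metrics, and Chiplunkar and Vishwanathan [3] took up general metrics. Offline, they obtained an $l$-approximation using $kl$ servers. Assuming the Unique Games Conjecture, they showed that no polynomial factor can be achieved in polynomial time with $k(l-\varepsilon)$ servers. Their main open problem was to find an $f(k,l)$-competitive algorithm on arbitrary metrics. They noted that a deterministic one must do superpolynomial work, and that the support of the work function is not bounded in terms of $k$ and $l$.

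**The Generalized Server Problem:** Here each server has its own metric space, and a request names one point in each space [10]. The weighted $k$-server problem is the case of scaled copies of one space. For offline weighted $k$-server with $\ell$ distinct weights, Gupta, Kumar and Panigrahi [9] gave an $O(1/\varepsilon)$-approximation using $2(1+\varepsilon)\ell$ times as many servers.

Online, Sitters and Stougie [12] settled $k=2$, and Faghfoor Maghrebi and Zhang [6] settled three weighted servers. Very recently, Bienkowski [1] and Celli et al. [2] proved that the generalized problem is competitive for every $k$. The latter also proved that the optimal ratio is a tower function of $k$. Neither result gives a fixed-parameter running time: the algorithm of [1] computes exact offline optima, and the argument of [2] is existential.

**Our results:** In Section 2 we prove the splicing theorem. Its closest predecessor is Lemma 2 of [1], which extends a two-server result of [6] and produces a solution costing a large constant times the *total* cost of the schedules. We obtain $1+\varepsilon$ times their *average* cost.

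In Section 3 we deduce the approximation scheme and prove that exact optimization is W[1]-hard. To our knowledge, no fixed-parameter approximation without extra servers was known for any of the three problems above.

In Section 4 we use the scheme to obtain a competitive algorithm with fixed-parameter time per request. This answers the question of [3] with an efficient algorithm, in the parameterized sense. Our functions of $k$ and $l$ come from iterating Ramsey's theorem, and we do not claim that they are optimal. Section 5 lists open problems.

## 2 General metric spaces: Splicing schedules

We use one model for all three problems. Server $i\in[k]$ moves in a metric space $(M_i,d_i)$, and the distance between configurations is $d=\sum_i d_i$. An *option* is a pair $(i,x)$ with $x\in M_i$. A request is a set of at most $L$ options. A configuration $X$ serves it if it contains some $(i,X_i)$. For $(k,l)$-MSSMS we have $L=kl$, and for the weighted and generalized problems $L=k$. In algorithmic statements, distances are rational.

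Let $\sigma=(R_1,\dots,R_m)$. A *schedule* is a sequence of configurations $\gamma(0),\dots,\gamma(m)$. It *misses* $R_t$ if $\gamma(t)$ does not serve $R_t$. A *solution* is a schedule that misses nothing; its start is free unless specified. We write $\mathrm{OPT}(O,\sigma)$ for the least cost of a solution starting at $O$. For an interval of times $I=[s,t]$, put
$$c_\gamma(I)=\sum_{s<\tau\le t}d(\gamma(\tau-1),\gamma(\tau)).$$

A *family* $F$ is an indexed collection of schedules, so distinct members may be equal as sequences. Put $c_F(I)=\sum_{\gamma\in F}c_\gamma(I)$. The family is *$p$-almost feasible* on $I$ if each request in $I$ is missed by at most $p$ members.

### 2.1 Sunflowers

Two schedules *meet in coordinate $i$ during $I$* if their $i$-th servers are at the same point at some time of $I$. Let $b\in F$. A set $H\subseteq F$ is a *sunflower for $(b,I)$* with *core* $K\subseteq[k]$ if:

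- for $i\in K$, every two members of $H\cup\{b\}$ meet in coordinate $i$ during $I$;
- for $i\notin K$, no two members of $H$ meet in coordinate $i$ during $I$.

At any time of $I$, an option of a server outside $K$ is occupied by at most one member of $H$. Hence:

$(*)$ If $H$ is $p$-almost feasible on $I$, then it is $(p+L)$-almost feasible on $I$ when only the core servers may serve.

**Fact 1** (Ramsey [11]). For all $a,q$ there is a computable $T$ such that every $q$-colouring of the triples of $[T]$ has a set of size $a$ whose triples all have the same colour.

**Lemma 1.** *For all $k,n$ there is $T=T(k,n)$ with the following property. If $b_1,\dots,b_T$ are distinct members and $I_1\supseteq\dots\supseteq I_T$, then for some $j$ the set $\{b_1,\dots,b_{j-1}\}$ contains a sunflower of size $n$ for $(b_j,I_j)$.*

*Proof.* Colour $u<v<w$ by the set of coordinates in which $b_u$ and $b_v$ meet during $I_w$. Take indices $u_1<\dots<u_n<j<x$ whose triples all have colour $K$. During $I_j$, any two of $b_{u_1},\dots,b_{u_n}$ meet in exactly the coordinates of $K$. Each of them also meets $b_j$ in every coordinate of $K$ during $I_x\subseteq I_j$. ∎

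A *route* through $I=[s,t]$ is a sequence of configurations $X^-,X(s),\dots,X(t),X^+$ in which $X(\tau)$ serves the request at time $\tau$, if there is one. Its length is the sum of the consecutive distances. It is *anchored* in a family $Z$ if, for each $i$, there are $\gamma,\gamma'\in Z$ with $X_i^-=\gamma_i(s)$ and $X_i^+=\gamma'_i(t)$.

In the next lemma, it is essential that the movement of $b$ is counted only once.

**Lemma 2.** *Let $H$ be a sunflower for $(b,I)$, where $I=[s,t]$. Suppose the core servers have a route through $I$ of length $\lambda$, anchored in $H$. Then there is a route through $I$ from $b(s)$ to $b(t)$ of length at most $c_b(I)+\lambda+3c_H(I)$.*

*Proof.* Servers outside the core follow $b$. Let core server $i$ begin its given route at $h_i(s)$ and end it at $h'_i(t)$, where $h,h'\in H$. Choose a time $\tau\in I$ at which $b$ and $h$ meet in coordinate $i$, and a time $\tau'\in I$ at which $h$ and $h'$ do.

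To get from $b_i(s)$ to $h_i(s)$, follow $b$ until $\tau$, and then follow $h$ backwards. To get from $h'_i(t)$ to $b_i(t)$, follow $h'$ backwards to $\tau'$, then $h$ to $\tau$, and then $b$ to $t$. These connections use the trajectory of $b$ once, that of $h$ at most twice, and that of $h'$ at most once. Sum over $i$. ∎

### 2.2 A constant factor

The next lemma is Lemma 2 of [1], extended to several options per server and with control of the endpoints. The division into maximal intervals is taken from [1]. Lemma 1 replaces the game used there.

**Lemma 3.** *For all $k,L,p$ there are $n\ge2$ and $C\ge1$ such that the following holds for at most $k$ servers. If $|F|\ge n$ and $F$ is $p$-almost feasible on $I$, then there is a route through $I$, anchored in $F$, of length at most $C\,c_F(I)$. It can be found in fixed-parameter time.*

*Proof.* We use induction on $k$. With no servers and $n>p$, the interval contains no request. Otherwise, let $n',C'$ be the constants for $(k-1,L,p+L)$. Put $T=T(k,n')$ and $n=(p+1)2^T$. We may assume that $|F|=n$.

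Say that $Z\subseteq F$ *splits* on an interval $W$ if it can be divided into two nonempty parts that never meet each other during $W$ in some fixed coordinate. If $Z$ does not split on $W$, its meeting graph in each coordinate is connected. Following a simple path in this graph shows:

$(**)$ Any two positions taken during $W$ by the $i$-th servers of members of $Z$ are at distance at most the total movement of these servers during $W$.

A *chain of depth $j$* consists of intervals $I=I_0\supseteq\dots\supseteq I_j$, sets $F=Z_0\supset\dots\supset Z_j$, and members $b_1,\dots,b_j$. Here $Z_{a-1}$ splits on $I_a$, the set $Z_a$ is the larger part, and $b_a$ lies in the other part. The chain *stops at $a$* if $F$ contains a sunflower of size $n'$ for $(b_a,I_a)$ whose core is not all of $[k]$.

Every chain of depth $T$ stops somewhere. Indeed, Lemma 1 gives a sunflower among its members $b_u$. For $u<v$ we have $b_v\in Z_u$, so $b_u$ and $b_v$ fail to meet in some coordinate during $I_u$. That coordinate is outside the core.

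We prove the following by downward induction on $j$. If a chain of depth $j<T$ has not stopped, then there is a route through $I_j$, anchored in $Z_j$, of length at most $(C'+4+T-j)\,c_F(I_j)$.

Divide $I_j$ into blocks from left to right. Each block is the longest subinterval, beginning at the first uncovered time, on which $Z_j$ splits. If there is no such subinterval, the block is that time alone. There are three cases for a block $W$.

- The set $Z_j$ does not split on $W$. Then $W$ is a single time, at which all members of $Z_j$ coincide. Since $|Z_j|>p$, their configuration serves the request.
- The set $Z_j$ splits on $W$, and the chain extended by $I_{j+1}=W$ stops at $j+1$. By $(*)$, the induction on $k$, and Lemma 2, there is a route of length at most $(C'+4)c_F(W)$. It is anchored in $Z_j$ because $b_{j+1}\in Z_j$.
- The extended chain does not stop. We apply the claim for $j+1$.

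Let $W^+$ be a block other than the last, together with the next time. By maximality, $Z_j$ does not split on $W^+$. By $(**)$, joining this block's route to the next one costs at most $c_F(W^+)$. These costs sum to at most $c_F(I_j)$, which proves the claim. The case $j=0$ is the lemma.

The recursion has bounded depth, and its intervals at each depth are disjoint. Splits and sunflowers are found by searching the subsets of $F$. This gives the running time. ∎

### 2.3 The factor $1+\varepsilon$

We now take one member and repair it in windows around its misses, with the help of sunflowers. The difficulty is that many repairs might rely on the same expensive helper. We therefore repair at several levels, and show that the load on a helper, summed over all levels, is bounded independently of their number.

**Theorem 4** (Splicing). *For all $k,L,p$ and $\varepsilon>0$ there is a computable $N$ with the following property. Let $F$ be a $p$-almost feasible family of $N$ schedules, all starting at $O$. Then there is a solution starting at $O$ whose cost is at most $1+\varepsilon$ times the average cost in $F$. It can be found in fixed-parameter time.*

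*Proof.* Take $n,C$ from Lemma 3 for $(k,L,p+L)$, with $n>p+L$. All sunflowers in this proof have size $n$. Put
$$T=T(k,n),\qquad \Lambda=\lceil 4nT(C+3)/\varepsilon\rceil,\qquad z_1=1,\qquad z_{r+1}=8n^2Tz_r^2,\qquad N=2nz_\Lambda .$$

For a *level* $r\in[\Lambda]$, call $(b,I)$ *$r$-rich* if it has $2z_r$ pairwise disjoint sunflowers. The pair $(b,[0,t])$ is always rich, since all members coincide at time $0$. If $b$ misses $R_t$, then $(b,[t,t])$ has no sunflower at all. Otherwise, by $(*)$, a member of the sunflower would serve $R_t$ with a core server, and $b$ would occupy the same option.

*Windows.* Fix $b$ and $r$. Let $t$ be the last time at which $b$ misses, and let $s$ be the largest time for which $(b,[s,t])$ is $r$-rich. Then $s<t$. Call $[s,t]$ a *window* with *owner* $b$ and level $r$, and repeat with the last miss before $s$.

The windows of $(b,r)$ are disjoint and cover all misses of $b$. A window $[s,t]$ is *active at $\tau$* if $s<\tau\le t$. In that case $(b,[\tau,t])$ is not $r$-rich. Give each window of level $r$ the weight $1/z_r$.

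**Claim.** *Let $\mathcal W$ be a set of windows active at $\tau$. Suppose that, for $w,w'\in\mathcal W$, whenever $w$ ends no later than $w'$, its level is at most that of $w'$. Then $\mathcal W$ has total weight at most $4nT$.*

To prove this, consider $w\in\mathcal W$ with owner $b$, level $r$ and end $t$. Let $D_w$ consist of $b$ and the members of a maximal collection of disjoint sunflowers for $(b,[\tau,t])$. Then $|D_w|\le2nz_r$, and every sunflower for $(b,[\tau,t])$ intersects $D_w$.

Repeatedly select a remaining window $w$ with the earliest end, and remove all remaining windows whose owners lie in $D_w$. If $w$ has level $r$, the removed windows have level at least $r$. Each owner has at most one active window per level. So one round removes weight at most
$$2nz_r\sum_{q\ge r}1/z_q\le4n.$$

Suppose there are $T$ rounds. List their selected windows in reverse order as $w_1,\dots,w_T$, with owners $b_j$ and ends $t_j$. The owners are distinct, the intervals $[\tau,t_j]$ decrease, and $b_u\notin D_{w_j}$ for $u<j$. Lemma 1 then gives a sunflower for some $(b_j,[\tau,t_j])$ that avoids $D_{w_j}$. This contradiction proves the claim.

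*Helpers.* In increasing order of level, we assign $z_r$ disjoint sunflowers to every window of level $r$. Their $nz_r$ members are its *helpers*. A window ending at $t$ must avoid the helpers of all windows of lower level that are active at $t$.

This is possible. By the claim, at most $4nTz_q$ windows of level $q$ are active at $t$. The number of forbidden members is therefore at most
$$4n^2T\sum_{q<r}z_q^2\le z_r,$$
while $2z_r$ disjoint sunflowers are available.

Fix a member $h$ and a time $\tau$. Let $\mathcal W(h,\tau)$ be the set of windows that are active at $\tau$ and have $h$ as a helper. If $w,w'\in\mathcal W(h,\tau)$ and $w$ ends no later than $w'$, then $w'$ is active at the end of $w$. By the avoidance rule, $w'$ cannot have a lower level than $w$. The claim thus bounds the weight of $\mathcal W(h,\tau)$ by $4nT$.

*Cost.* For each window $w$, of level $r$ say, choose the assigned sunflower $H$ with the least $c_H(w)$. By $(*)$ and Lemmas 2 and 3, we can replace the owner's movement in $w$ by a route, at an extra cost of at most
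$$(C+3)\,c_H(w)\le\frac{C+3}{z_r}\sum_{h\text{ helper of }w}c_h(w).$$
Doing this for all windows of $(b,r)$ turns $b$ into a solution from $O$. The endpoints of the routes are bypassed using the triangle inequality.

Sum the extra costs over all $N\Lambda$ pairs $(b,r)$. The step of $h$ at time $\tau$ appears with coefficient $C+3$ times the weight of $\mathcal W(h,\tau)$. The sum is therefore at most $4nT(C+3)\,c_F([0,m])$. So the average cost of the repaired solutions is at most
$$\left(1+\frac{4nT(C+3)}{\Lambda}\right)\frac{c_F([0,m])}{N}\le(1+\varepsilon)\frac{c_F([0,m])}{N}.$$
Output the cheapest one. Apart from Lemma 3, the construction only searches collections of subsets of $F$ for each of $O(m^2)$ intervals. ∎

## 3 The Offline problem

### 3.1 The approximation scheme

Write $\mathrm{OPT}=\mathrm{OPT}(O,\sigma)$. We first find a cheap schedule that serves most of the weight of the requests. As in the scheme of Skowron and Faliszewski [13] for maximum coverage with bounded frequencies, we restrict the search to a small pool of valuable candidates. Our candidates are trajectories of single servers.

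**Lemma 5.** *Suppose we are given positive weights on the requests, an integer $g\ge1$, a number $B>0$, and $\varepsilon\in(0,1/3]$. In time $f(k,L,\varepsilon)\,g^{4k}$ times a fixed polynomial, we can compute a schedule from $O$. If $B\ge\mathrm{OPT}$, it costs at most $\mathrm{OPT}+3\varepsilon B$ and misses at most a $1/g$ fraction of the weight.*

*Proof.* Scale the weights to penalties $y_t$ with $\sum_ty_t=2gB$. It suffices to find a schedule whose cost, plus the penalties of its misses, is at most $\mathrm{OPT}+3\varepsilon B\le2B$.

*The pool.* A *track* of server $i$ is a sequence of points $P(0)=O_i,P(1),\dots,P(m)$. It *visits* the triple $(t,i,x)$ if $(i,x)\in R_t$ and $P(t)=x$. This triple has value $y_t$.

The *gain* of a track is the value of the triples it visits that no track in the pool visits, minus $\varepsilon$ times its length. A track of maximum gain is a longest path in an acyclic graph on at most $mL+1$ vertices. Starting from the empty pool, add tracks as long as one has gain more than $\varepsilon B/k$.

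All triples together have value at most $2gLB$. Hence the pool has at most $2gLk/\varepsilon$ tracks, of total length at most $2gLB/\varepsilon$.

Fix an optimal solution, and assign each request to a server that serves it. Call the request *covered* if the pool visits the resulting triple. The optimal trajectory of each server now has gain at most $\varepsilon B/k$. So the uncovered requests have total penalty at most $\varepsilon\,\mathrm{OPT}+\varepsilon B\le2\varepsilon B$.

*Waiting positions.* Between covered requests, a server may wait at an old position of a track. We round these positions. Let $A(t)$ be the total length of the pool up to time $t$, and put
$$\delta=\frac{\varepsilon^2}{32kgL},\qquad u_j=\frac{2^j\varepsilon B}{8km}\quad(0\le j\le J=\lceil\log_2m\rceil).$$
Then $\delta A(m)\le\varepsilon B/(16k)\le u_J$.

For a time $s$, let $s^{(j)}$ be the earliest time with $\lfloor A(s^{(j)})/u_j\rfloor=\lfloor A(s)/u_j\rfloor$. Every pool track satisfies $d_i(P(s^{(j)}),P(s))<u_j$. Let $Q_i(t)$ consist of $O_i$ and, for each pool track $P$ of server $i$, the points
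$$P(t)\qquad\text{and}\qquad P(s^{(j)})\quad\text{for } j\le J,\ s\le t,\ \delta(A(t)-A(s))\le u_j .$$
For fixed $P$ and $j$ there are at most $1/\delta+2$ such points. Thus $|Q_i(t)|=O(k^2L^2g^2\varepsilon^{-3}\log 2m)$.

We exhibit a good schedule with $\gamma_i(t)\in Q_i(t)$. Server $i$ stays at $O_i$ until its first covered request. It serves each covered request assigned to it, at time $s$ say, at the point $P(s)$ used by the optimum. Let $s'$ be the time of its next such request, or $m$ if there is none. At the subsequent idle times $t\le s'$ it sits at $P(s^{(j)})$, where $j$ is least with $\delta(A(t)-A(s))\le u_j$.

This index never decreases during the wait. If its last value is $j^*$, the extra cost over waiting at $P(s)$ is at most
$$2\sum_{j\le j^*}u_j\le4u_{j^*}\le4u_0+8\delta(A(s')-A(s)).$$
Summed over all waits and servers, this is at most $k(4mu_0+8\delta A(m))\le\varepsilon B$. The cost plus penalties of the schedule is therefore at most $\mathrm{OPT}+3\varepsilon B$.

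Dynamic programming over the layers $\prod_iQ_i(t)$ finds a schedule at least as good. It considers at most $m\max_{i,t}|Q_i(t)|^{2k}$ transitions. Since $(\log 2m)^{2k}=O_k(m)$, the time bound follows. ∎

**Theorem 6.** *On arbitrary metric spaces, a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in fixed-parameter time, with parameters $k,L,\varepsilon$. In particular, this holds for $(k,l)$-MSSMS and for the weighted and generalized $k$-server problems.*

*Proof.* Assume $\varepsilon\le1/3$, and assume $\mathrm{OPT}>0$, which is easily tested. By trying polynomially many powers of two, we may assume $\mathrm{OPT}\le B<2\,\mathrm{OPT}$. A guess that does not produce an almost feasible family is discarded, and the best solution found is returned.

Let $N$ be given by Theorem 4 for $p=4k+1$, and put
$$g=\max\{2^N,\lceil m^{1/(4k)}\rceil\}.$$
We reweight the requests in the manner of Clarkson [4]. Start with unit weights. In each of $N$ rounds, apply Lemma 5 and multiply the weights of the missed requests by $g$.

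The total weight at most doubles in a round. If a request is missed $\mu$ times, then
$$g^\mu\le m2^N\le g^{4k+1}.$$
Hence the $N$ schedules form a $p$-almost feasible family. Each costs at most $(1+6\varepsilon)\mathrm{OPT}$, so Theorem 4 gives a solution of cost at most $(1+\varepsilon)(1+6\varepsilon)\mathrm{OPT}$. Rescale $\varepsilon$. The running time is as claimed because $g^{4k}=O_{k,L,\varepsilon}(m)$. ∎

A final configuration can be prescribed by appending $k$ requests with one option each. For identical servers, we try all $k!$ assignments. Thus every value of the work function can be approximated in the same time, despite its unbounded support.

### 3.2 Hardness of exact optimization

**Fact 2** (Guo, Niedermeier and Wernicke [8]). Given a graph and an integer $h$, computing the least number of edges left uncovered by $h$ vertices is W[1]-hard with parameter $h$.

**Theorem 7.** *Computing the optimum of $(k,3)$-MSSMS is W[1]-hard with parameter $k$, even on metric spaces with two distances.*

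*Proof.* Given a graph $(V,E)$ and $h$, let $U$ be the number in Fact 2. Put $k=h+1$ and $D=|E|+1$. The metric space consists of $V$ and a supply of *hub* points. Distinct hub points are at distance $1$, and all other distances are $D$. The servers start at hub points.

A *pass* first requests three new hub points. Then, for each edge $uv$, it requests $u$, $v$ and a new hub point. The input consists of $kD$ passes.

Placing $h$ servers on the best vertices gives $\mathrm{OPT}\le hD+kD(U+1)$. Conversely, take an optimal solution that moves a server only to serve the current request. A pass with a move of length $D$ costs at least $U+1$. In any other pass, at least one server stays among the hub points, so at most $h$ fixed vertices are occupied. At least $U+1$ new hub points must then be visited. Thus every pass costs at least $U+1$, and $\lfloor\mathrm{OPT}/(kD)\rfloor=U+1$. ∎

The optimum here is a polynomially bounded integer. So, unless FPT = W[1], the dependence on $1/\varepsilon$ in Theorem 6 cannot be made a fixed polynomial.

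Both $k$ and $l$ are needed as parameters. The reduction in Section 5.2 of [3] makes approximation NP-hard for $l=2$ and unbounded $k$. Applied to Hitting Set, it makes approximation W[2]-hard with parameter $k$ when $l$ is unbounded.

## 4 The Online problem

**Theorem 8.** *For all $k,L$ there are a constant $c(k,L)$ and a deterministic online algorithm whose cost, on arbitrary metric spaces, is at most $c(k,L)\,\mathrm{OPT}(O,\sigma)$. It serves each request in fixed-parameter time, measured in the length of the input seen so far.*

The certificates below, and the weight argument in Lemma 9, are due to Bienkowski [1, Section 4]. The use of far-apart cheap solutions goes back to [12]. We combine them in one recursion that needs only approximate optima and never replays old requests to a subroutine.

We use induction on $k$. With no servers, only the empty sequence is feasible. For $k\ge1$, take $n,C$ from Lemma 3 for $(k-1,L,L)$, and put
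$$M=kn,\qquad\Gamma=kM+1,\qquad T=T(k,n),\qquad\theta=\frac1{100k^2\Gamma nC}.$$

A *certificate* for $\sigma$ is a family of fewer than $M$ schedules, each with a set $K\subsetneq[k]$ of *permitted* servers. A member *skips* a request if none of its permitted servers serves it. We require that each request $R$ is skipped by at most $L-|R|$ members.

A member has weight $M^{k-1-|K|}$. The weight and cost of a certificate are the sums over its members. Restricting a certificate to an interval preserves its weight. Certificates occur only in the analysis.

By downward induction on $j\le M^k$, we construct an algorithm $\mathcal A_j$ and a constant $c_j$ such that:

$(\dagger)$ If $\sigma$ has a certificate of weight at least $j$ and cost $G$, then $\mathcal A_j$, started at any $O$, pays at most $c_j(\mathrm{OPT}(O,\sigma)+G)$.

No certificate has weight $M^k$, so the greedy algorithm will do as $\mathcal A_{M^k}$. The empty certificate shows that $\mathcal A_0$ is competitive. We now construct $\mathcal A_j$ from $\mathcal A_{j+1}$.

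### 4.1 Serving near a configuration

Fix a configuration $Z$ and $B>0$. For $a\in[\Gamma]$, obtain $\sigma^a$ by deleting every option $(i,x)$ with $d_i(Z_i,x)>aB$.

The procedure $\mathrm{Local}(Z,B)$ simulates the following candidates from $Z$, on each $\sigma^a$: the algorithm $\mathcal A_{j+1}$, and, for each $i$, the $(k-1)$-server algorithm that does not use server $i$. A candidate is dropped when it has no option for a request, or when its cost would exceed $c'B$, where
$$c'=\max\{3c_{j+1},\ (k\Gamma+2C)\,c(k-1,L)\}.$$

The procedure follows one surviving candidate, switching only when that candidate is dropped. It *fails* when none survives. Its cost is $O(B)$. Here and below, hidden constants depend only on $k,L,j$.

A *witness for $(Z,B)$* is a solution of cost at most $B$ in which some server $i$ either is not needed for any request, or always stays farther than $\Gamma B$ from $Z_i$.

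**Lemma 9.** *Suppose $\mathrm{OPT}(Z,\sigma)\le B$. Suppose also that $\sigma$ has a certificate of weight at least $j$ and cost at most $B$, and a witness for $(Z,B)$. Then $\mathrm{Local}(Z,B)$ does not fail on $\sigma$.*

*Proof.* Add the witness to the certificate. If it does not need server $i$, permit all its other servers. Otherwise, temporarily permit all $k$ servers, giving it weight $1/M$. The family now has at most $M$ members, weight more than $j$, and cost at most $2B$.

Each server of each member moves at most $B$. Its distance from $Z_i$ therefore crosses at most one of the thresholds $aB$. Since $\Gamma>kM$, there is an $a$ for which every such server is either always within distance $aB$, or always outside.

Call a member *affected* if one of its permitted servers is outside. If there are affected members, keep one of greatest weight and discard the rest. Withdraw permission from the outside servers of the member kept. Its weight grows by a factor of at least $M$, so the total weight does not decrease.

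A witness with all servers permitted is affected. Hence all permitted sets are now proper, all weights are integers, and the total weight is at least $j+1$. In $\sigma^a$, only the affected member that we kept can skip additional requests, and each such request has lost an option. So the condition on skips still holds.

If fewer than $M$ members remain, they form a certificate for $\sigma^a$. An optimal solution from $Z$ stays within distance $B$, so $\mathrm{OPT}(Z,\sigma^a)\le B$. By $(\dagger)$, the candidate $\mathcal A_{j+1}$ pays at most $3c_{j+1}B$ on $\sigma^a$.

If $M$ members remain, some $n$ of them do not permit a common server $i$. By Lemma 3, the other servers have a solution for $\sigma^a$ of cost at most $2CB$. All options of $\sigma^a$ are within $\Gamma B$ of $Z$, so these servers can serve it from $Z$ at cost at most $(k\Gamma+2C)B$. The corresponding candidate pays at most $c'B$. ∎

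### 4.2 The algorithm

We need one more operation. Given a request sequence and $B>0$, a *probe* either returns a solution of cost at most $2\theta B$, or correctly reports that there is none of cost at most $\theta B$. The start is free in both cases.

To implement it, truncate all distances at $2B$. Add two points to each space, at distance $B$ from the old points and $2B$ from each other. Start each server at its first new point, and append requests that force it to its second. The optimum is now $2kB$ plus the free-start optimum in the truncated metrics. Theorem 6, with accuracy $\theta/(2k+1)$, performs the probe. A returned solution is too cheap to use a truncated distance. We let each of its servers start at the first option it uses, or at the algorithm's position at the start of the current phase if it uses none.

The algorithm $\mathcal A_j$ works in phases. Consider a phase that starts at $O$. Let $\pi$ be its requests so far, including the current one, and initially let $B=0$.

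On each request, Theorem 6 gives a solution for $\pi$ from $O$ of cost $V\le2\,\mathrm{OPT}(O,\pi)$. While $V=0$, the algorithm stays at $O$. Whenever $V>B$, it sets $B=2V$ and begins a new *epoch*: it returns to $O$ and starts $\mathrm{Local}(O,B)$ with the current request. Thus
$$\mathrm{OPT}(O,\pi)\le B\le4\,\mathrm{OPT}(O,\pi).\tag{1}$$

Put $B'=(4k+2)\theta B$. An epoch begins with no *centres*. Whenever the running procedure fails, the algorithm probes $\pi$. Let $Z$ be the start of the returned solution, if there is one. The first applicable rule is used.

1. If no solution is returned, or $d(O,Z)>k(\Gamma+1)B$, or the epoch already has $T$ centres, the phase ends without a leader.
2. If $d(Z,Z')\le4k\theta B$ for a centre $Z'$ of this epoch, the phase ends with *leader* $Z'$.
3. Otherwise $Z$ becomes a centre. The algorithm moves to $Z$ and starts $\mathrm{Local}(Z,B')$ with the current request.

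When a phase ends, the algorithm serves the current request at the last configuration of the solution of cost $V$. It then moves to the leader, or to $O$ if there is none. The next phase starts there.

*Proof of Theorem 8.* An epoch runs at most $T+1$ procedures, all within distance $O(B)$ of $O$. The value of $B$ at least doubles between epochs. Hence a phase costs at most $c^*B$ for some constant $c^*$, where $B$ is its final value.

To prove $(\dagger)$, fix an optimal solution and a certificate. For a given phase, let $\omega$ and $G_0$ be their respective costs during that phase. Call a completed phase *quiet* if $\omega\le\theta B$ and $G_0\le\theta B$.

*A quiet phase has a leader.* Suppose it ends by rule 1. The probe returned a solution, since $\omega\le\theta B$. The procedure $\mathrm{Local}(O,B)$ of the last epoch has failed. By (1) and Lemma 9, the requests given to it have no witness for $(O,B)$.

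If $d(O,Z)>k(\Gamma+1)B$, some server of the returned solution starts farther than $(\Gamma+1)B$ from its position in $O$. That solution is then a witness, a contradiction.

Otherwise there are $T$ centres, at pairwise distances more than $4k\theta B$. Their solutions each cost at most $2\theta B$, so every two of them never meet in some coordinate. All of them serve the requests given to $\mathrm{Local}(O,B)$. Lemma 1, with all intervals equal, gives a sunflower of size $n$ among them, and its core is proper. By $(*)$ and Lemma 3, the core servers have a solution of cost at most $2Cn\theta B\le B$. This is again a witness.

*The leader is close to the optimum.* Let $Z'$ be the leader of a quiet phase. The last probe shows that the requests given to $\mathrm{Local}(Z',B')$ can be served from $Z'$ at cost at most $4k\theta B+2\theta B=B'$. That procedure failed. By Lemma 9, the optimal solution is not a witness for $(Z',B')$ on those requests.

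Each of its servers therefore came within $\Gamma B'$ of its position in $Z'$. At the end of the phase, its distance from $Z'$ is at most
$$k\Gamma B'+\theta B\le0.07B.$$
At the beginning of the phase, by (1), its distance from $O$ was at least $B/4-\theta B\ge0.24B$.

*The potential.* At each phase boundary, let $\Phi$ be $8c^*$ times the distance between the algorithm and the optimal solution. Initially $\Phi=0$.

- In a quiet phase, $\Phi$ falls by at least $c^*B$, which pays for the phase.
- In any other completed phase, $B\le(\omega+G_0)/\theta$. The algorithm ends within $k(\Gamma+1)B$ of $O$, so its cost plus the increase of $\Phi$ is $O(\omega+G_0)$.
- By (1), an unfinished last phase costs at most $4c^*\mathrm{OPT}(O,\pi)\le\Phi+4c^*\omega$, where $\Phi$ is taken at its beginning.

Summing over the phases proves $(\dagger)$.

*Running time.* On one request, $\mathcal A_j$ calls Theorem 6 at most $T+2$ times. It passes the request to at most $T+1$ procedures, each with $(k+1)\Gamma$ candidates. New procedures start with the current request, so no earlier request is replayed to a candidate. The recursion depth is bounded in terms of $k$ and $L$. Each request therefore causes a bounded number of calls to Theorem 6, on inputs of polynomial length. ∎

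## 5 Open Problems

By [2], the competitive ratio in Theorem 8 cannot be an elementary function of the parameters. That lower bound says nothing about running time.

**Problem 1.** Can the function of $k$, $l$ and $\varepsilon$ in Theorem 6 be made elementary?

Our online algorithm stores the requests of its current phase.

**Problem 2.** Is there a competitive algorithm for $(k,l)$-MSSMS that stores a number of points and distances bounded in terms of $k$ and $l$?

Offline, fixed-parameter time costs only a factor $1+\varepsilon$ in the quality of the solution. We have not proved the online counterpart.

**Problem 3.** Can the optimal competitive ratio be attained, up to a factor $1+\varepsilon$, in fixed-parameter time per request?
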